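\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\partial_t}
\newcommand{\D}{\mathcal D}
\newcommand{\Ret}{\mathcal R}
\newcommand{\intw}{\int_{|\omega|=1}}
\newcommand{\intkl}{\int_{|z|\le ct}}
\newcommand{\proof}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A Short Proof of the Post-Newtonian Approximation\\
of the Vlasov-Nordstr\"om System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Bauer showed that solutions of the Vlasov-Nordstr\"om system with matched initial
data differ from their Darwin approximation by ${\cal O}(c^{-4})$, where $c$ is the
speed of light. We give a short proof of this theorem. It works with the equations
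for the error, whose initial data vanish, and requires no expansion of the retarded
fields. All estimates are obtained uniformly in space, and those for the potential
and its time derivative improve by a factor $c^{-1}$.
\end{abstract}

\section{Introduction and Main Results}

A galaxy can be described as a gas of stars which do not collide and which move in
their common gravitational field. If gravity is governed by Nordstr\"om's scalar
theory, the phase space density $f=f(t,x,p)$ and the potential $\phi=\phi(t,x)$,
where $x,p\in\R^3$, satisfy the Vlasov-Nordstr\"om system
\begin{equation}\label{VN}\tag{VN{\tt c}}
 \left.\begin{array}{c}
 S(f)-F(\phi)\cdot\nabla_p f=4S(\phi)f,\\[1ex]
 \displaystyle -\dt^2\phi+c^2\Delta\phi=4\pi\int\gamma f\,dp.
 \end{array}\right\}
\end{equation}
Here $c\ge1$ is the speed of light, $p^2=|p|^2$, and
\[
 \gamma=(1+c^{-2}p^2)^{-1/2},\quad \hat p=\gamma p,\quad
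 S=\dt+\hat p\cdot\nabla_x,\quad F(\phi)=S(\phi)p+\gamma c^2\nabla_x\phi .
\]
By a solution we mean a classical one, with $f\in C^1$ and $\phi\in C^2$.

Local solutions were constructed by Calogero and Rein \cite{carein}, and global ones
by Calogero \cite{cal}. Adapting Schaeffer's work \cite{schaeffer} on the
Vlasov-Maxwell system, Calogero and Lee \cite{calee} proved convergence to the
Vlasov-Poisson system as $c\to\infty$, with rate $c^{-1}$. Bauer \cite{bauer} then
added the next term of the expansion and obtained the rate $c^{-4}$. Corresponding
results for plasmas are found in \cite{baukun,bauer2}. Our purpose is to give a
simpler proof of the main theorem of \cite{bauer}.

We first recall the approximation. It has the form
\begin{equation}\label{darwin}
 f^D=f_0+c^{-2}f_2,\qquad \phi^D=c^{-2}\phi_2+c^{-4}\phi_4 .
\end{equation}
Let $\tilde S=\dt+p\cdot\nabla_x$, and let $f^\circ$ be the initial density. The
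leading terms solve the Vlasov-Poisson system
\begin{equation}\label{VP}\tag{VP}
 \left.\begin{array}{c}
 \tilde S(f_0)-\nabla_x\phi_2\cdot\nabla_p f_0=0,\qquad f_0(0)=f^\circ,\\[1ex]
 \displaystyle \mu_0=\int f_0\,dp,\qquad
 \phi_2(t,x)=-\int\frac{\mu_0(t,y)}{|x-y|}\,dy,
 \end{array}\right\}
\end{equation}
and the corrections solve the linear system
\begin{equation}\label{LVP}\tag{LVP}
 \left.\begin{array}{c}
 \tilde S(f_2)-\nabla_x\phi_2\cdot\nabla_p f_2-\nabla_x\phi_4\cdot\nabla_p f_0
 \hspace{9em}\\[1ex]
 \displaystyle =4\tilde S(\phi_2)f_0+\frac{p^2}{2}\,p\cdot\nabla_x f_0
 +\Big(\tilde S(\phi_2)p-\frac{p^2}{2}\nabla_x\phi_2\Big)\cdot\nabla_p f_0,\\[2ex]
 \displaystyle f_2(0)=0,\qquad \mu_2=\int\Big(f_2-\frac{p^2}{2}f_0\Big)\,dp,\\[2ex]
 \displaystyle \phi_4(t,x)=-\int\frac{\mu_2(t,y)}{|x-y|}\,dy
 -\frac12\int|x-y|\,\dt^2\mu_0(t,y)\,dy.
 \end{array}\right\}
\end{equation}
In particular $\Delta\phi_2=4\pi\mu_0$ and $\Delta\phi_4=4\pi\mu_2+\dt^2\phi_2$.
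The initial data for (\ref{VN}) are those of the approximation:
\begin{equation}\label{IC}
 f(0)=f^\circ,\qquad \phi(0)=\phi^D(0),\qquad \dt\phi(0)=\dt\phi^D(0).
\end{equation}

In \cite{bauer} the solutions are considered on the time interval $[0,T]$ taken from
\cite{calee}. On this interval they exist for all $c\ge1$, and there is a $P$
independent of $c$ such that
\begin{equation}\label{star}
 f(t,x,p)=0\quad\mbox{for}\quad |p|>P;
\end{equation}
see \cite[Thms.~2, 3]{calee} and \cite[Prop.~2.2]{bauer}. We need no other property
of this interval.

\begin{theorem}\label{main}
Let $f^\circ\in C^\infty_c(\R^3\times\R^3)$ be nonnegative, and let $T,P>0$. There is
a constant $M$, depending only on $f^\circ$, $T$ and $P$, with the following property.
If $c\ge1$ and $(f,\phi)$ is a solution of (\ref{VN}), (\ref{IC}) on $[0,T]$ which
satisfies (\ref{star}), then
\begin{align*}
 |f(t,x,p)-f^D(t,x,p)|&\le Mc^{-4},\\
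 |\phi(t,x)-\phi^D(t,x)|+|\dt\phi(t,x)-\dt\phi^D(t,x)|&\le Mc^{-5},\\
 |\nabla_x\phi(t,x)-\nabla_x\phi^D(t,x)|&\le Mc^{-6}
\end{align*}
for all $t\in[0,T]$ and $x,p\in\R^3$.
\end{theorem}

This contains \cite[Thm.~1.1]{bauer}, where the second line has $c^{-4}$ in place of
$c^{-5}$ and the bounds for $\phi$ and $\nabla_x\phi$ are local in $x$. Our argument
also produces an interval with the property (\ref{star}), so that nothing has to be
taken from the existing theory of the limit $c\to\infty$.

\begin{theorem}\label{interval}
Let $f^\circ$ be as above and $T>0$. There are $P>0$, $c^\ast\ge1$ and
$T^\ast\in(0,T]$ such that the solution of (\ref{VN}), (\ref{IC}) exists and satisfies
(\ref{star}) on $[0,T^\ast]$ for every $c\ge1$, and on $[0,T]$ for every
$c\ge c^\ast$.
\end{theorem}

The proof in \cite{bauer} derives separate representations of the true and the
approximate field through order $c^{-5}$ and matches their interior, exterior and
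boundary terms. It starts from the Newtonian error estimate of \cite{calee} and
improves it in two rounds. We subtract the equations instead. The error in the
potential then solves a wave equation with zero data and two sources. The first source
is the error in the density. Its field is estimated by integrating by parts, without
boundary terms and without computing any kernel. The second source is essentially
$c^{-4}\dt^2\phi_4$. It decays slowly, but its gradient has mean zero on every sphere
enclosing the matter. One application of Gronwall's lemma completes the proof.

The tools are not new. The splitting of derivatives used for the first source is due
to Glassey and Strauss \cite{glstr}, and was carried over to (\ref{VN}) in
\cite{carein,calee}. The upper bound for $f$ follows \cite[Prop.~1]{calee}. The moment
identity (\ref{moments}) and the integrals (\ref{means}) already occur in
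\cite{bauer}. Estimating the remainder of an approximate solution is a standard
strategy. For the Vlasov-Maxwell system near equilibrium it is used in Sobolev spaces
in \cite{HNR}, and in \cite{WXZ} the Glassey-Strauss splitting is applied to the
remainder of a Hilbert expansion. What we add is this arrangement of the proof and the
treatment of the second source in Lemma \ref{w-lem}. The reformulated Darwin system of
\cite[Thm.~1.2]{bauer} is not considered here.

Section \ref{prop-sec} provides the facts we need about the three systems. Theorems
\ref{main} and \ref{interval} are proved in Sections \ref{main-sec} and
\ref{int-sec}. The two field estimates are derived in the appendix, Section
\ref{app-sec}.
\smallskip

\noindent{\bf Notation:} We write $\|\cdot\|$ for the supremum norm in $x$ or in
$(x,p)$, and $\bar z=z/|z|$. A function is {\em supported in $B_L$} if it vanishes for
$|x|>L$ and, in case it depends on $p$, also for $|p|>L$. We put
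\[
 \D=(c^{-1}\dt,\nabla_x),\qquad
 \Ret g(t,x)=\intkl g(t-c^{-1}|z|,x+z)\,\frac{dz}{|z|}.
\]
By Kirchhoff's formula, a $C^2$-solution of $-\dt^2\psi+c^2\Delta\psi=4\pi g$ with zero
data is given by $c^2\psi=-\Ret g$. Times lie in $[0,T]$. The constants $M$ may change
from line to line, but never depend on $c\ge1$.

\section{Some facts about (\ref{VP}), (\ref{LVP}), and (\ref{VN})}\label{prop-sec}

In this section the constants depend only on $f^\circ$ and $T$.

\begin{proposition}\label{smooth}
The systems (\ref{VP}) and (\ref{LVP}) have unique solutions with
$f_0,f_2\in C^\infty([0,T]\times\R^6)$ supported in $B_{L_0}$ for some $L_0$.
\end{proposition}

\proof By Pfaffelmoser's theorem \cite{pfaff}, (\ref{VP}) has a unique global
$C^1$-solution, and its support is bounded on bounded time intervals. Suppose that
$\mu_0(t)$ is bounded in $C^{k,1/2}$ on $[0,T]$, as is the case for $k=0$. By the
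Schauder estimates $\nabla_x\phi_2(t)$ is then bounded in $C^{k+1,1/2}$. The same
follows for $f_0(t)$, which is transported by the flow of $(p,-\nabla_x\phi_2)$, and
hence for $\mu_0(t)$. So $f_0$ is smooth in $(x,p)$, and by the equation also in $t$.

After inserting the formula for $\phi_4$, (\ref{LVP}) reads
\[
 \tilde S(f_2)-\nabla_x\phi_2\cdot\nabla_pf_2
 =G_0-\nabla_pf_0\cdot\nabla_x\iint\frac{f_2(t,y,p')}{|x-y|}\,dp'\,dy
\]
with a known smooth $G_0$. The right-hand side vanishes outside
${\rm supp}\,f_0(t)$, a set which moves with the flow. On functions supported in this
set, the last term is a bounded operator in each $C^k(\R^6)$, uniformly in $t$.
Integration along the flow therefore gives a linear Volterra equation, whose Neumann
series converges in $C([0,T];C^k)$ for every $k$. Smoothness in $t$ again follows from
the equation. \qed

By (\ref{VP}) the mass $\int\mu_0\,dx$ is constant, and by antisymmetry
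\[
 \frac{d^2}{dt^2}\int x\mu_0\,dx=-\int\mu_0\nabla_x\phi_2\,dx
 =-\iint\frac{x-y}{|x-y|^3}\,\mu_0(t,x)\mu_0(t,y)\,dx\,dy=0 .
\]
Thus
\begin{equation}\label{moments}
 \int\ell(y)\,\dt^2\mu_0(t,y)\,dy=0\qquad\mbox{for every affine function }\ell .
\end{equation}

\begin{lemma}\label{far}
For all $j$ and $\alpha$ we have
\[
 |\dt^j\partial_x^\alpha\phi_2|+|\dt^j\partial_x^\alpha\phi_4|
 \le M_{j,\alpha}(1+|x|)^{-1-|\alpha|}.
\]
For $|x|<r-L_0$ the integral $\intw\phi_4(t,x+r\omega)\,d\omega$ does not depend on $x$.
\end{lemma}

\proof For $|x|\le2L_0$ put the derivatives on the densities. For $|x|\ge2L_0$
differentiate the kernels. The terms with kernel $|x-y|^{-1}$ decay as claimed. In the
remaining term, (\ref{moments}) allows us to subtract from $\partial_x^\alpha|x-y|$ its
Taylor polynomial of degree one at $y=0$, which leaves ${\cal O}(|x|^{-1-|\alpha|})$.
Finally, for $|x|<r-L_0$ the formulas (\ref{means}) below give
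\[
 \frac1{4\pi}\intw\phi_4(t,x+r\omega)\,d\omega
 =-\frac1r\int\mu_2\,dy-\frac12\int\Big(r+\frac{|x-y|^2}{3r}\Big)\dt^2\mu_0\,dy ,
\]
and by (\ref{moments}) the bracket may be replaced by $|y|^2/(3r)$. \qed

Next we insert $(f^D,\phi^D)$ into (\ref{VN}). Define $q$ and $\sigma$ by
\begin{align}
 S(f^D)-F(\phi^D)\cdot\nabla_pf^D-4S(\phi^D)f^D&=c^{-4}q,\label{q}\\
 \int\gamma f^D\,dp-\mu_0-c^{-2}\mu_2&=c^{-4}\sigma.\label{sigma}
\end{align}
The left-hand sides are smooth functions of $\varepsilon=c^{-2}\in[0,1]$ and the
other variables, and they are supported in $B_{L_0}$. Since
$\gamma=1-\varepsilon p^2/2+{\cal O}(\varepsilon^2)$, the systems (\ref{VP}) and
(\ref{LVP}) say exactly that their Taylor coefficients of order $0$ and $1$ in
$\varepsilon$ vanish. Hence $q$, $\sigma$ and their derivatives are bounded uniformly
in $c$. The Poisson equations for $\phi_2$ and $\phi_4$ give
\begin{equation}\label{waveD}
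 -\dt^2\phi^D+c^2\Delta\phi^D=4\pi\Big(\int\gamma f^D\,dp-c^{-4}g\Big),
 \qquad g:=\sigma+\frac1{4\pi}\dt^2\phi_4 .
\end{equation}
By Lemma \ref{far} and the support property of $\sigma$,
\begin{gather}
 |g|+|\dt g|\le M(1+|x|)^{-1},\qquad|\nabla_xg|\le M(1+|x|)^{-2},\label{g1}\\
 \intw\nabla_xg(t,x+r\omega)\,d\omega=0\qquad\mbox{for}\quad r>|x|+L_0.\label{g2}
\end{gather}

We turn to (\ref{VN}). The force $F(\phi)$ is linear in $\phi$. Because
$|\hat p|\le c$ and $(p\cdot\nabla_p)\hat p=\gamma^3p=-c^2\nabla_p\gamma$, every
$\phi\in C^1$ satisfies
\begin{equation}\label{F}
 |S(\phi)|\le2c^2|\D\phi|,\quad |F(\phi)|\le2(1+|p|)c^2|\D\phi|,\quad
 \nabla_p\cdot F(\phi)=3S(\phi).
\end{equation}
In particular the characteristics $\dot x=\hat p$, $\dot p=-F(\phi)$ of a solution exist
as long as the solution does. Along them $e^{-4\phi}f$ is constant. So $f$ is
nonnegative, and it has compact support on compact time intervals.

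The only result on (\ref{VN}) which we quote is the following one for fixed $c$
(\cite[Thm.~1]{calee}, based on \cite[Thm.~1]{carein}). It is used only for Theorem
\ref{interval}, and it applies to the data (\ref{IC}) by Lemma \ref{far}.

\begin{proposition}\label{local}
Data $0\le f(0)\in C^1_c$, $\phi(0)\in C^3_b$, $\dt\phi(0)\in C^2_b$ determine a unique
solution of (\ref{VN}) on a maximal interval $[0,T_c)$. If $|p|$ is bounded on the
support of $f$, uniformly on $[0,T_c)$, then $T_c=\infty$.
\end{proposition}

\section{Proof of Theorem \ref{main}}\label{main-sec}

For later use we allow the solution to be given, and (\ref{star}) to hold, only on an
interval $[0,\tau]\subset[0,T]$. The constants will depend on $f^\circ$, $T$ and $P$,
but not on $\tau$. Since $|\hat p|\le|p|$, both $f$ and $f^D$ are supported in $B_L$,
where $L=L_0+P+PT$. Put
\[
 h=f-f^D,\qquad\psi=\phi-\phi^D .
\]
By (\ref{IC}), $h$, $\psi$ and $\dt\psi$ vanish at $t=0$. Subtracting (\ref{waveD}) from
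the wave equation in (\ref{VN}), we therefore get
\begin{equation}\label{split}
 c^2\psi=-u-c^{-4}w,\qquad u:=\Ret\Big(\int\gamma h\,dp\Big),\qquad w:=\Ret g .
\end{equation}
The next two lemmas, proved in Section \ref{field-sec}, control these fields.

\begin{lemma}\label{w-lem}
We have $|w|\le Mc$ and $|\D w|\le M$, where $M$ depends only on $f^\circ$ and $T$.
\end{lemma}

\begin{lemma}\label{u-lem}
Let $h,A\in C^1$ and $B\in C^0$ be supported in $B_L$, with $h(0)=0$ and
$S(h)=\nabla_p\cdot A+B$. Then $u=\Ret(\int\gamma h\,dp)$ satisfies
\[
 \|\D u(t)\|\le M\sup_{s\le t}\|h(s)\|+M\int_0^t\big(\|A(s)\|+\|B(s)\|\big)\,ds,
\]
where $M$ depends only on $L$.
\end{lemma}

We begin by bounding $f$. Since $f\ge0$, the estimate (\ref{Rcpt}) below gives
$-u\le\Ret(\int\gamma f^D\,dp)\le Mc$. Hence $\phi=\phi^D-c^{-2}u-c^{-6}w\le M$. As
$|\phi(0)|\le M$ and $e^{-4\phi}f$ is constant along characteristics, it follows that
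\begin{equation}\label{fbound}
 0\le f\le M .
\end{equation}

Now subtract (\ref{q}) from the Vlasov equation. By the last identity in (\ref{F}) the
result can be written in two ways,
\begin{equation}\label{h-eq}
 S(h)-F(\phi)\cdot\nabla_ph=G\qquad\mbox{and}\qquad S(h)=\nabla_p\cdot A+B,
\end{equation}
where
\begin{align*}
 G&=F(\psi)\cdot\nabla_pf^D+4S(\psi)f+4S(\phi^D)h-c^{-4}q,\\
 A&=F(\psi)f+F(\phi^D)h,\\
 B&=S(\psi)f+S(\phi^D)h-c^{-4}q .
\end{align*}
These three functions are supported in $B_L$. We measure the error by
\begin{equation}\label{N}
 N(t)=\|h(t)\|+\|\D u(t)\| .
\end{equation}
From (\ref{split}), Lemma \ref{w-lem} and Lemma \ref{far} we obtain
\begin{equation}\label{Dpsi}
 c^2\|\D\psi(t)\|\le N(t)+Mc^{-4},\qquad c^2\|\D\phi^D(t)\|\le M .
\end{equation}
Together with (\ref{F}), (\ref{fbound}) and $|\nabla_pf^D|+|q|\le M$, this shows that
\[
 \|G(t)\|+\|A(t)\|+\|B(t)\|\le M\big(N(t)+c^{-4}\big).
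\]
Integrating the first equation in (\ref{h-eq}) along characteristics gives
$\|h(t)\|\le\int_0^t\|G(s)\|\,ds$. Lemma \ref{u-lem}, applied to the second equation,
then yields
\[
 N(t)\le M\int_0^t\big(N(s)+c^{-4}\big)\,ds .
\]
The function $N$ is continuous, since $h$ and $\D u$ are continuous with compact
support. By Gronwall's lemma,
\begin{equation}\label{final}
 N(t)\le c^{-4}(e^{Mt}-1),\qquad t\in[0,\tau].
\end{equation}

Thus $|h|\le Mc^{-4}$. By (\ref{Dpsi}) we get $|\D\psi|\le Mc^{-6}$, that is,
$|\dt\psi|\le Mc^{-5}$ and $|\nabla_x\psi|\le Mc^{-6}$. Finally, (\ref{Rcpt}) gives
$|u|\le Mc^{-3}$, so that $|\psi|\le Mc^{-5}$ by (\ref{split}) and Lemma \ref{w-lem}.
The theorem is the case $\tau=T$. \qed

\section{Proof of Theorem \ref{interval}}\label{int-sec}

Let $(f,\phi)$ be the solution from Proposition \ref{local}, and define $N$ on
$[0,T]\cap[0,T_c)$ by (\ref{N}). Then $N$ is continuous and $N(0)=0$. The relations
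(\ref{split}) and (\ref{Dpsi}) were derived without (\ref{star}), and the constants in
them depend only on $f^\circ$ and $T$.

Suppose that $N\le1$ on $[0,\tau]$. By (\ref{Dpsi}) we have $c^2|\D\phi|\le K$ there,
with $K=K(f^\circ,T)$. By (\ref{F}) the characteristics satisfy $|\dot p|\le2K(1+|p|)$,
so (\ref{star}) holds on $[0,\tau]$ with
\[
 P:=(1+L_0)e^{2KT}.
\]
Hence (\ref{final}) holds on $[0,\tau]$, with a constant $M$ which now depends only on
$f^\circ$ and $T$.

Let $T'\le T$ and $c\ge1$ be such that $c^{-4}(e^{MT'}-1)\le1/2$. We have just seen that
$N\le1$ on $[0,\tau]$ implies $N\le1/2$ on $[0,\tau]$ whenever $\tau\le T'$. By
continuity, $N\le1/2$ on all of $[0,T']\cap[0,T_c)$. So (\ref{star}) holds on this
interval, and $T_c>T'$ by Proposition \ref{local}. The condition on $T'$ and $c$ is met
for all $c\ge1$ if $T'$ is small, and for $T'=T$ if $c$ is large. \qed

\section{Appendix}\label{app-sec}

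\subsection{Field estimates}\label{field-sec}

For any $C^1$-function $k=k(t,x)$, polar coordinates give
\begin{equation}\label{polar}
 \Ret k(t,x)=\int_0^{ct}r\intw k(t-c^{-1}r,x+r\omega)\,d\omega\,dr .
\end{equation}
Therefore $\nabla_x\Ret k=\Ret(\nabla_xk)$ and
\begin{equation}\label{dtR}
 c^{-1}\dt\Ret k=c^{-1}\Ret(\dt k)+ct\intw k(0,x+ct\omega)\,d\omega .
\end{equation}

\subsubsection{The field of the residual: proof of Lemma \ref{w-lem}}

By (\ref{g1}) and (\ref{Rdecay}) we have $|\Ret g|+|\Ret(\dt g)|\le Mc$. For $k=g$ the
last term in (\ref{dtR}) is bounded, by (\ref{g1}) and (\ref{means}). Hence
$|w|+|\dt w|\le Mc$.

For $k=\nabla_xg$ the inner integral in (\ref{polar}) vanishes when $r>|x|+L_0$, by
(\ref{g2}). Thus
\[
 |\nabla_xw(t,x)|\le M\int_{|z|\le|x|+L_0}\frac{dz}{|z|\,(1+|x+z|)^2}.
\]
For $|x|\le L_0$ this is bounded. For $|x|\ge L_0$ the substitution $z=|x|\zeta$ bounds
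the integral by $\int_{|\zeta|\le2}|\zeta|^{-1}|\bar x+\zeta|^{-2}\,d\zeta$, which is
finite and independent of $x$. \qed

\subsubsection{The field of the density error: proof of Lemma \ref{u-lem}}

Fix $(t,x)$, and write $[h](z,p)=h(t-c^{-1}|z|,x+z,p)$, and similarly for other
functions. Since $h(0)=0$, the last term in (\ref{dtR}) is absent, and
\[
 \D u(t,x)=\intkl\int\gamma\,[\D h]\,dp\,\frac{dz}{|z|}.
\]
Let $v=\hat p/c$, so that $|v|<1$. The chain rule and the definition of $S$ give
\[
 \nabla_z[h]=[\nabla_xh]-\bar z\,[c^{-1}\dt h],\qquad
 c^{-1}[S(h)]=[c^{-1}\dt h]+v\cdot[\nabla_xh].
\]
Solving for the derivatives of $h$, we find
\[
 [\D h]=(0,\nabla_z[h])
 +\frac{(1,\bar z)}{1+\bar z\cdot v}\Big(c^{-1}[S(h)]-v\cdot\nabla_z[h]\Big).
\]
Both $\gamma$ and $v$ are smooth functions of $p/c$. Hence each component of
$\gamma[\D h]$ has the form
\[
 a\cdot\nabla_z[h]+c^{-1}b\,\big(\nabla_p\cdot[A]+[B]\big),
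\]
where $a$ and $b$ are fixed smooth functions of $(\bar z,p/c)$. For $|p|\le L$ and
$c\ge1$ this argument stays in a compact set. Consequently
\[
 |a|+|b|+|\nabla_pb|\le M,\qquad|\nabla_z\cdot(|z|^{-1}a)|\le M|z|^{-2}.
\]

We integrate by parts, in $z$ in the term with $a$ and in $p$ in the term with $A$. The
sphere $|z|=ct$ contributes nothing, because $[h]=0$ there. A small sphere $|z|=\delta$
contributes ${\cal O}(\delta)$. This leaves
\[
 |\D u(t,x)|\le M\intkl\int|[h]|\,dp\,\frac{dz}{|z|^2}
 +\frac Mc\,\Ret\Big(\int(|A|+|B|)\,dp\Big)(t,x).
\]
The first term is at most $M\sup_{s\le t}\|h(s)\|$, since
$\int_{|x+z|\le L}|z|^{-2}\,dz\le4\pi(1+L^3)$. The second term is estimated by
(\ref{Rcpt}). \qed

\subsection{Some integrals over spheres}

Let $r>0$ and $y\ne0$. Taking $s=|y+r\omega|$ as the variable of integration, we have
\[
 \frac1{4\pi}\intw|y+r\omega|^n\,d\omega
 =\frac1{2r|y|}\int_{|r-|y||}^{r+|y|}s^{n+1}\,ds .
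\]
For $n=-1$ and $n=1$ this gives the following formulas, which also hold for $y=0$:
\begin{equation}\label{means}
 \begin{aligned}
 \frac1{4\pi}\intw|y+r\omega|^{-1}\,d\omega&=\frac1{\max\{r,|y|\}},\\
 \frac1{4\pi}\intw|y+r\omega|\,d\omega&=r+\frac{|y|^2}{3r}\qquad(|y|\le r).
 \end{aligned}
\end{equation}
Inserting the first formula into (\ref{polar}), we see that for continuous $k$
\begin{equation}\label{Rdecay}
 |k(s,y)|\le\frac{m(s)}{|y|}\quad\mbox{implies}\quad
 |\Ret k(t,x)|\le4\pi c\int_0^tm(s)\,ds .
\end{equation}
If $k$ is supported in $B_L$, we may take $m(s)=L\|k(s)\|$ and obtain
\begin{equation}\label{Rcpt}
 |\Ret k(t,x)|\le4\pi Lc\int_0^t\|k(s)\|\,ds .
\end{equation}

\end{document}
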